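\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Corollary}[equation]{Corollary}
\newtheorem{Lemma}[equation]{Lemma}
\def\R{\mathbb R}
\def\Rn{\mathbb R^n}
\def\cD{\mathcal D}
\def\cN{\mathcal N}
\def\sE{\mathsf E}
\def\sn{\mathsf n}
\def\one{\mathbf 1}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\newcommand{\ave}[1]{\langle #1\rangle}

\begin{document}

\title[Endpoint bounds on Schatten classes]{Endpoint bounds for multilinear Calder\'on--Zygmund operators on Schatten classes and applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that $m$-linear Calder\'on--Zygmund operators with log-Dini kernel, acting on matrix-valued functions, map $L^{p_1}\times\dots\times L^{p_m}$ into the noncommutative space $L^{1,\infty}$ when $\sum 1/p_t=1$, uniformly in the size of the matrices. This is the exact endpoint of the theory. We deduce a pointwise control of the number of large singular values by sparse operators, and inequalities with multiple weights. The same argument gives a weak type theorem for multilinear Schur multipliers. In particular, for every $f\in C^m$ with bounded $m$-th derivative, the weak trace norm of the $m$-th Taylor remainder of $f(A+V)$ is at most $C_m\|f^{(m)}\|_\infty\|V\|_{S_m}^m$. This is the higher order form of the Nazarov--Peller conjecture.
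\end{abstract}
\maketitle

\section{Introduction}

The theory of multilinear Calder\'on--Zygmund operators on scalar functions rests on two estimates. The first is the endpoint bound of Grafakos and Torres \cite{GT},
\begin{equation}\label{eq:scalar}
T:L^1\times\dots\times L^1\to L^{1/m,\infty}.
\end{equation}
The second is the pointwise control of $T$ by sparse operators. It was proved for log-Dini kernels by Conde-Alonso and Rey \cite{CAR} and by Lerner and Nazarov \cite{LN}, and for bilinear Dini kernels by Dami\'an, Hormozi and Li \cite{DHL}, who derive it from \eqref{eq:scalar}. It gives the weighted inequalities of \cite{LOPTT}, with precise constants, in the whole range $1/m<p<\infty$.

Much less is known when the functions take values in the algebra $M_d$ of $d\times d$ matrices and the bounds are required to be independent of $d$. Let $\|a\|_{S_p}$ be the Schatten norm of a matrix $a$, and let $\sn_\lambda(a)$ be the number of its singular values larger than $\lambda$. For $f:\Rn\to M_d$ put
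\[
\|f\|_p^p=\int_{\Rn}\|f(x)\|_{S_p}^p\,dx,\qquad
\|f\|_{p,\infty}^p=\sup_{\lambda>0}\lambda^p\int_{\Rn}\sn_\lambda(f(x))\,dx.
\]
For linear singular integrals, the $L^p$ bounds go back to Bourgain \cite{Bou} and the weak type $(1,1)$ bound is due to Parcet \cite{Par}. For multilinear operators with H\"older kernels, Di Plinio, Li, Martikainen and Vuorinen \cite{DPLMV} proved boundedness from $L^{p_1}\times\dots\times L^{p_m}$ to $L^p$ when $1<p_t<\infty$ and $1/p=\sum 1/p_t<1$. They can change the Lebesgue exponents through sparse domination, but the Schatten exponent of the target must remain larger than one.

The same restriction occurs in perturbation theory. Potapov, Skripka and Sukochev \cite{PSS} showed that the multilinear Schur multiplier whose symbol is the divided difference $f^{[m]}$ maps $S_{p_1}\times\dots\times S_{p_m}$ into $S_p$ if $p>1$ and $f^{(m)}$ is bounded. This fails for $p=1$, already when $m=2$ \cite{CLPST}. For $m=1$, the substitute with target $S_{1,\infty}$ is the Nazarov--Peller conjecture, proved by Caspers, Potapov, Sukochev and Zanin \cite{CPSZ}. For $m\ge2$, Caspers, Sukochev and Zanin \cite{CSZ} obtained it for $f(u)=|u|u^{m-1}$ and for the $C^{m+1}$ functions that agree with this one outside $[-1,1]$. The link with bilinear Calder\'on--Zygmund theory was developed by Caspers and Reimann \cite{CR}. To the best of our knowledge, the case $p=1$ has remained open both for general $f$ and for general singular integrals.

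This paper settles both cases. Let $m\ge2$, $1<p_t<\infty$ and $\sum_{t=1}^m1/p_t=1$. We prove that
\begin{equation}\label{eq:main}
\|T(f_1,\dots,f_m)\|_{1,\infty}\lesssim\prod_{t=1}^m\|f_t\|_{p_t}
\end{equation}
for every operator with log-Dini kernel (Theorem~\ref{Thm:endpoint}). The target cannot be replaced by a smaller Lorentz space, and no weak type bound holds for $p<1$ (Proposition~\ref{Prop:example}). Thus \eqref{eq:main} is the matrix counterpart of \eqref{eq:scalar}. From it we obtain a pointwise control of $\lambda\,\sn_\lambda(T\vec f(x))$ by the positive operators studied in \cite[Section 4]{DHL} (Theorem~\ref{Thm:domination}), and hence weighted bounds. We also prove the weak type bound for Schur multipliers under a H\"ormander condition (Theorem~\ref{Thm:Schur}), and for the divided differences of every $C^m$ function with bounded $m$-th derivative (Theorem~\ref{Thm:divided}).

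The proof of \eqref{eq:main} does not apply a Calder\'on--Zygmund decomposition to each function. The exceptional projections of such decompositions would sit between the factors of a product, where they do not make its rank small. Instead we cut each product at the point where the reciprocal exponents add up to $1/2$. One half is square summable over the scales. The other half is dominated by the averages of a single positive integrable function, and is tamed by one projection acting from the outside. When the cut falls inside a martingale difference, a factorization of square functions (Lemma~\ref{lm:factor}) decides on which side the summability goes.

Several ingredients are borrowed. The use of Cuculescu's projections for weak type bounds follows Randrianantoanina \cite{Ran} and Parcet \cite{Par}. Products of averages were controlled by iterating Doob's inequality in \cite{DPLMV}. The decomposition of $T$ is a variant of Figiel's \cite{Fig}, and the construction of the sparse family is that of Lerner and Ombrosi \cite{LO}.

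Section~\ref{Sect:2} collects definitions and the results that we quote. Section~\ref{Sect:3} contains the estimates for cyclic forms on which everything depends. The endpoint theorem is proved in Section~\ref{Sect:4} and the domination theorem in Section~\ref{Sect:5}. Weights and Schur multipliers are treated in Section~\ref{Sect:6}, and the example is given in the Appendix.

We write $\ave f_Q$ for the average of $f$ over $Q$ and $M$ for the Hardy--Littlewood maximal operator. The constants implicit in $\lesssim$ may depend on $m$, $n$, the exponents and $T$. They never depend on $d$, on $\lambda$ or on the matrix $A$.

\section{Preliminaries}\label{Sect:2}

\subsection{$\omega$-multilinear Calder\'on--Zygmund operators}
Throughout, $m\ge2$. Let $T$ be an $m$-linear operator which is bounded from $L^{q_1}\times\dots\times L^{q_m}$ to $L^q$ for some $1<q_t<\infty$, where $1/q=\sum1/q_t$. We assume that
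\[
T(f_1,\dots,f_m)(y_0)=\int K(y_0,\dots,y_m)\prod_{t=1}^mf_t(y_t)\,dy_1\cdots dy_m
\]
for bounded compactly supported functions and $y_0\notin\bigcap_t\operatorname{supp}f_t$. If $\delta$ is the diameter of $\{y_0,\dots,y_m\}$, the kernel satisfies
\[
|K(\vec y)|\le C_K\delta^{-mn},\qquad |K(\vec y)-K(\vec y\,')|\le\delta^{-mn}\,\omega(|y_t-y_t'|/\delta).
\]
The second bound is required when $\vec y\,'$ differs from $\vec y$ only in the $t$-th variable, $0\le t\le m$, and $|y_t-y_t'|\le\tau\delta$, with $\tau\in(0,1)$ fixed. The modulus $\omega$ is increasing, subadditive and log-Dini, that is,
\begin{equation}\label{eq:logDini}
\sum_{r\ge0}(1+r)\,\omega(2^{-r})<\infty.
\end{equation}

We use two facts from the scalar theory \cite{GT,LZ}. The form
$\Lambda(f_0,\dots,f_m)=\int f_0\,T(f_1,\dots,f_m)$
is bounded on $L^{p_0}\times\dots\times L^{p_m}$ whenever $1<p_t<\infty$ and $\sum_{t=0}^m1/p_t=1$. Moreover, there are $b_0,\dots,b_m\in BMO$ such that
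$\Lambda(1,\dots,u,\dots,1)=\int b_iu$
for every bounded, compactly supported $u$ of mean zero in the $i$-th slot. The left side is defined in the usual way, by using the cancellation of $u$ against the kernel.

For scalar functions $u_t$ and matrices $a_t$ we set $T(u_1a_1,\dots,u_ma_m)=T(u_1,\dots,u_m)\,a_1\cdots a_m$, and we extend by multilinearity. Then $\Lambda(f_0,\dots,f_m)=\int\tr(f_0\,T(f_1,\dots,f_m))$.

\subsection{Dyadic cubes, adjacent systems and sparse operators}
Let $\cD_k$ be the set of standard dyadic cubes of side $2^{-k}$, and let $E_k$ be the corresponding averaging operator. For $e\in\{-1,0,1\}^n$ put
\[
D_k=E_{k+1}-E_k,\qquad U_k^ef(x)=E_kf(x+2^{-k}e)-E_kf(x).
\]
By the three lattice theorem \cite{LN}, the cubes $3Q$, with $Q$ dyadic, split into $3^n$ lattices $\cD^u$. In each of them the cubes of side $3\cdot2^{-k}$ form a partition $\cD_k^u$ of $\Rn$, and $\cD^u_{k+1}$ is obtained by bisecting $\cD^u_k$.

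A family $\mathcal S$ of cubes is \emph{sparse} if there are disjoint sets $G_Q\subset Q$, $Q\in\mathcal S$, with $|G_Q|\ge|Q|/(2\cdot3^n)$. For $\gamma>0$ and $F_t\ge0$ we put
\[
\mathcal A_{\gamma,\mathcal S}(F_1,\dots,F_m)=\Big(\sum_{Q\in\mathcal S}\prod_{t=1}^m\ave{F_t}_Q^\gamma\,\one_Q\Big)^{1/\gamma}.
\]

\subsection{Noncommutative martingales}
We work with an algebra $\cN$, a trace $\varphi$ and conditional expectations $\sE_l$ onto increasing subalgebras $\cN_l$, $l\in\mathbb Z$, of one of two kinds.
\begin{itemize}
\item[(I)] $\cN=L^\infty(\Rn;M_d)$, $\varphi=\int\tr$, and $\sE_l$ averages over the cubes of generation $l$ of a fixed lattice.
\item[(II)] $\cN=M_d$, $\varphi=\tr$, and $\sE_l(a)=\sum_Je_Jae_J$. Here $J$ runs over the intervals of length $3\cdot2^l$ of a fixed lattice in $\R$, and $e_J=\one_J(A)$ for a fixed Hermitian matrix $A$.
\end{itemize}
In both cases $\|a\|_p=\varphi(|a|^p)^{1/p}$. For a sequence $x=(x_k)$ let
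\[
\|x\|_{p,c}=\Big\|\Big(\sum_kx_k^*x_k\Big)^{1/2}\Big\|_p,\qquad
\|x\|_{p,r}=\Big\|\Big(\sum_kx_kx_k^*\Big)^{1/2}\Big\|_p.
\]
Put $\|x\|_{p,*}=\max(\|x\|_{p,c},\|x\|_{p,r})$ if $p\ge2$. If $p<2$, let $\|x\|_{p,*}$ be the infimum of $\|x'\|_{p,c}+\|x''\|_{p,r}$ over the decompositions $x=x'+x''$. We quote three theorems.
\begin{itemize}
\item[(M1)] (Junge \cite{Jun}.) If $1<p\le\infty$ and $0\le a\in L^p$, there is $B\ge0$ with $\|B\|_p\lesssim\|a\|_p$ and $\sE_l(a)\le B$ for all $l$.
\item[(M2)] (Cuculescu \cite{Cuc}; see also \cite{Par}.) If $0\le\Phi\in L^1$ and $\lambda>0$, there are projections $q_l\in\cN_l$ with $q_l\sE_l(\Phi)q_l\le\lambda$ and $\varphi(1-\bigwedge_lq_l)\le\|\Phi\|_1/\lambda$.
\item[(M3)] (Pisier and Xu \cite{PX}.) If $1<p<\infty$, then $\|(\sE_{l+1}a-\sE_la)_l\|_{p,*}\lesssim\|a\|_p$.
\end{itemize}

\begin{Lemma}\label{lm:squares}
Let $1<p<\infty$, $f\in L^p(\Rn;M_d)$ and let $b\in BMO$ be scalar. The sequences $(D_kf)_k$ and $(U_k^ef)_k$ have $\|\cdot\|_{p,*}$-norm $\lesssim\|f\|_p$, and $\|((D_kb)E_kf)_k\|_{p,*}\lesssim\|b\|_{BMO}\|f\|_p$.
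\end{Lemma}

\begin{proof}
The first bound is (M3). Let $h_k$ be the sum over $Q\in\cD_k$ of one Haar function of $Q$, normalized so that $|h_k|=1$. The operator $f\mapsto\sum_kh_kU_k^ef$ is the adjoint of one of Figiel's operators, and $f\mapsto\sum_k(D_kb)E_kf$ is the dyadic paraproduct. Both are bounded on $L^p(\Rn;X)$ for every UMD space $X$; see \cite{Fig,FW} and \cite[Chapter 12]{HNVW}. Take $X=S_p$ and apply (M3) to the images. The scalar signs $h_k$ do not affect the norms.
\end{proof}

We shall detect the weak type through the following observation.

\begin{Lemma}\label{lm:weak}
Let $X\in L^2(\cN)$ and $\lambda>0$. Suppose that $q$ is a projection with $\varphi(1-q)\lesssim1/\lambda$ and that
\begin{equation}\label{eq:criterion}
|\varphi(qhq\,X)|\lesssim\lambda^{1/2}\|h\|_2+\|h\|_\infty,\qquad h\in L^2\cap L^\infty.
\end{equation}
Then $\varphi(\one_{(\lambda,\infty)}(|X|))\lesssim1/\lambda$.
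\end{Lemma}

\begin{proof}
Write $qXq=u|qXq|$ and $e=\one_{(\lambda,\infty)}(|qXq|)$, so that $\varphi(e)<\infty$. The choice $h=eu^*$ gives $\lambda\varphi(e)\lesssim(\lambda\varphi(e))^{1/2}+1$, and so $\lambda\varphi(e)\lesssim1$. Since $X-qXq$ has rank at most $2\rank(1-q)$, we have $\sn_\lambda(X)\le\sn_\lambda(qXq)+2\rank(1-q)$ pointwise.
\end{proof}

\section{Quantitative bounds for cyclic forms}\label{Sect:3}

Fix a filtration of type (I) or (II). We consider $(m+1)$-linear forms whose slots $0,\dots,m$ are arranged on a circle. A \emph{level} $l_t\in\mathbb Z$ is attached to the gap between the slots $t$ and $t+1$, modulo $m+1$.

Suppose that $c_1,\dots,c_s$ occupy consecutive slots, and let $\sE^1,\dots,\sE^{s-1}$ be the expectations at the levels of the gaps between them. We call $(c_1,\dots,c_s)$ a \emph{word} and put
\[
[c_1,\dots,c_s]^2=\varphi\big(c_1\sE^1\big(c_2\cdots\sE^{s-1}(c_sc_s^*)\cdots c_2^*\big)c_1^*\big)\in[0,\infty].
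\]
Since $\varphi(a\,\sE_l(b))=\varphi(\sE_l(a)\,b)$, for every position $t$ we have
\begin{equation}\label{eq:twosided}
[c_1,\dots,c_s]^2=\varphi(B'c_tB''c_t^*),
\end{equation}
where
\[
B'=\sE^{t-1}(c_{t-1}^*\cdots\sE^1(c_1^*c_1)\cdots c_{t-1}),\qquad
B''=\sE^t(c_{t+1}\cdots\sE^{s-1}(c_sc_s^*)\cdots c_{t+1}^*).
\]
An empty expression is equal to $1$.

A form $\Theta$ is \emph{admissible}, with levels $l_0,\dots,l_m$, if
\begin{equation}\label{eq:admissible}
|\Theta(a_0,\dots,a_m)|\le[a_i'',a_{i+1},\dots,a_{j-1},a_j']\;[a_j'',a_{j+1},\dots,a_{i-1},a_i']
\end{equation}
for all $i\ne j$ and all factorizations $a_i=a_i'a_i''$ and $a_j=a_j'a_j''$. When using \eqref{eq:admissible} we say that the slots $i$ and $j$ are \emph{cut}. By the polar decomposition, an element of $L^p$ can be cut into factors in $L^a$ and $L^b$, with the right product of norms, whenever $1/a+1/b=1/p$.

The main result of this section is the following. In it, $(\Theta_k)$ is an arbitrary sequence of admissible forms, with levels $l_0(k),\dots,l_m(k)$.

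\begin{Theorem}\label{Thm:forms}
\textup{(a)} Let $1<p_0,\dots,p_m\le\infty$ and $\sum_{t=0}^m1/p_t=1$. Let $i\ne j$ and $p_i,p_j<\infty$. If $x_k$ and $y_k$ are placed in the slots $i$ and $j$, then
\[
\sum_k|\Theta_k(a_0,\dots,x_k,\dots,y_k,\dots,a_m)|\lesssim\|x\|_{p_i,*}\|y\|_{p_j,*}\prod_{t\ne i,j}\|a_t\|_{p_t}.
\]

\textup{(b)} Let $1<p_1,\dots,p_m<\infty$, $\sum_{t=1}^m1/p_t=1$ and $1\le j\le m$. Suppose that $\|x\|_{p_j,*}\le1$ and $\|a_t\|_{p_t}\le1$ for $t\ne j$. For every $\lambda>0$ there are projections $q_l\in\cN_l$, which do not depend on the forms or on their levels, such that $\varphi(1-\bigwedge_lq_l)\lesssim1/\lambda$ and
\[
\sum_k|\Theta_k(z_k,a_1,\dots,x_k,\dots,a_m)|\lesssim\lambda^{1/2}\Big(\sum_k\|z_k\|_2^2\Big)^{1/2}
\]
whenever $z_k=z_kq_{l_0(k)}=q_{l_m(k)}z_k$ for all $k$.
\end{Theorem}

We need three lemmas. The first one dominates words that do not depend on $k$. By taking adjoints, it also applies to words read from right to left.

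\begin{Lemma}\label{lm:peel}
Let $\|c_t\|_{r_t}\le1$ for $1\le t\le s$, and let $1/r=\sum1/r_t$. Put
\[
\Gamma=c_1\sE^1(c_2\cdots\sE^{s-1}(c_sc_s^*)\cdots c_2^*)c_1^*.
\]
If $r>2$, there is $B\ge0$ with $\|B\|_{r/2}\lesssim1$ and $\sE_l(\Gamma)\le B$ for all $l$ and all choices of the levels. If $r=2$ and $r_1<\infty$, there is $\Phi\ge0$ with $\|\Phi\|_1\lesssim1$ and $\Gamma\le\Phi$ for all choices of the levels.
\end{Lemma}

\begin{proof}
We use induction on $s$. In both cases the reciprocal exponents of $c_2,\dots,c_s$ add up to less than $1/2$. Let $B_1$ be the majorant of this shorter word, with $B_1=1$ if $s=1$. Then $\Gamma\le\Phi:=c_1B_1c_1^*$, and $\|\Phi\|_{r/2}\lesssim1$ by H\"older's inequality. If $r>2$, apply (M1) to $\Phi$.
\end{proof}

\begin{Lemma}\label{lm:half}
Consider words in which one letter is $x_k$ and the others are fixed elements $c_t$ with $\|c_t\|_{r_t}\le1$. The levels may depend on $k$. If $2\le p<\infty$ and $1/p+\sum_t1/r_t=1/2$, then
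\[
\sum_k[c_1,\dots,x_k,\dots,c_s]^2\lesssim\|x\|_{p,*}^2.
\]
If $x_k$ is the first letter, $\|x\|_{p,c}$ suffices on the right. If it is the last letter, $\|x\|_{p,r}$ suffices.
\end{Lemma}

\begin{proof}
By \eqref{eq:twosided} and Lemma~\ref{lm:peel}, the sum is at most $\sum_k\varphi(B'x_kB''x_k^*)$, where $B',B''\ge0$ do not depend on $k$, $\|B'\|_a+\|B''\|_b\lesssim1$ and $1/a+1/b+2/p=1$. If $a=\infty$, as happens when $x_k$ is the first letter, this is $\lesssim\varphi(B''\sum x_k^*x_k)\lesssim\|x\|_{p,c}^2$. The case $b=\infty$ is symmetric.

Otherwise let $1/c=1/a+1/b$. Write $x_k$ in eigenbases of $B'$ and $B''$, and apply the inequality $\alpha\beta\le\alpha^{a/c}+\beta^{b/c}$ to the eigenvalues. This bounds the sum by
\[
\varphi\Big((B')^{a/c}\sum_kx_kx_k^*\Big)+\varphi\Big((B'')^{b/c}\sum_kx_k^*x_k\Big)\lesssim\|x\|_{p,r}^2+\|x\|_{p,c}^2.\qedhere
\]
\end{proof}

If $p<2$ and $\|x\|_{p,c}\le1$, put $P=(\sum x_k^*x_k)^{1/2}$, $g=P^{1-p/2}$ and $w_k=x_kP^{p/2-1}$, the negative power being taken on the support of $P$. Then
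\begin{equation}\label{eq:column}
x_k=w_kg,\qquad\sum_k\|w_k\|_2^2\le1,\qquad\|g\|_s\le1,\qquad\frac1s=\frac1p-\frac12.
\end{equation}
Likewise $x_k=gw_k$, with the same bounds, if $\|x\|_{p,r}\le1$. The next lemma allows us to cut a square function at any point.

\begin{Lemma}\label{lm:factor}
Let $1<p<\infty$, $2\le a,b<\infty$ and $1/a+1/b=1/p$. If $\|x\|_{p,*}\le1$, then $x$ is a sum of at most four sequences, each of one of the forms
\[
(\alpha v_k)_k\ \text{ with }\|\alpha\|_a+\|v\|_{b,c}\lesssim1,\qquad
(v_k\beta)_k\ \text{ with }\|v\|_{a,r}+\|\beta\|_b\lesssim1.
\]
\end{Lemma}

\begin{proof}
Suppose first that $p\ge2$. Let $e_i$ and $e_i'$ be the spectral projections, for the interval $[2^i,2^{i+1})$, of $P=(\sum x_kx_k^*)^{1/2}$ and of $P'=(\sum x_k^*x_k)^{1/2}$. Then $x_k=\sum_{i,j}e_ix_ke_j'$. Put
\[
\alpha=\sum_i2^{ip/a}e_i,\qquad g=\sum_j2^{-jp/a}e_j',\qquad
v_k=\sum_{t\ge0}2^{-tp/a}\sum_je_{j+t}\,x_kg\,e_j'.
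\]
We have $\alpha v_k=\sum_{i\ge j}e_ix_ke_j'$ and $\|\alpha\|_a\le1$. Also
\[
\|(x_kg)_k\|_{b,c}=\|P'g\|_b\lesssim\|(P')^{p/b}\|_b\le1.
\]
The map $y\mapsto\sum_je_{j+t}ye_j'$ is the average over $\theta\in[0,2\pi]$ of the maps $y\mapsto u_\theta y(u_\theta')^*$, where $u_\theta=\sum_je^{\sqrt{-1}j\theta}e_{j+t}$ and $u_\theta'=\sum_je^{\sqrt{-1}j\theta}e_j'$. Hence it does not increase column norms, and summing in $t$ gives $\|v\|_{b,c}\lesssim1$. The same argument applied to the adjoints shows that $\sum_{i<j}e_ix_ke_j'$ is of the second form.

Now let $p<2$. We split $x$ into a column part and a row part. By symmetry it suffices to treat the former, so let $x_k=w_kg$ as in \eqref{eq:column}. If $a=2$, this is already of the second form. If $a>2$, apply the case just proved to $(w_k)$, with $p=2$ and the exponents $a$ and $(1/2-1/a)^{-1}$. We get $w_k=\alpha v_k+v_k'\beta$. Then $x_k=\alpha(v_kg)+v_k'(\beta g)$, and H\"older's inequality gives the required bounds.
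\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:forms}]
(a) Normalize all the norms to be $1$, and give the slot $t$ the length $1/p_t$. The circle then has length $1$.

Suppose that $p_i,p_j\ge2$. The other slots form two arcs, one on each side of the slot $i$, whose total length is at least $1/2-1/p_i\ge0$. We can therefore extend the slot $i$ into these arcs so as to obtain an arc of length exactly $1/2$. Cut at its two ends. An end which lies between two slots is assigned to the earlier one, which is factored trivially. One cut then lies in one of the slots $i,\dots,j-1$ and the other in one of the slots $j,\dots,i-1$, so they lie in different slots. One of the resulting words contains $x_k$ and the other contains $y_k$. The Cauchy--Schwarz inequality in $k$ and Lemma~\ref{lm:half} give the claim.

If, say, $p_i<2$, then $p_j>2$. Split $x$ into a column part and a row part. For the column part write $x_k=w_kg$ as in \eqref{eq:column}. Cut the slot $i$ accordingly, and cut the slot $i-1$ trivially at its end. One word is $(1,w_k)$, and $[1,w_k]=\|w_k\|_2$. The other has length $1/2$ and contains $y_k$, so Lemma~\ref{lm:half} applies to it. The row part is symmetric.

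(b) Let $\sigma_t=1/p_1+\dots+1/p_t$ and $\sigma_0=0$. We distinguish three cases.

\emph{Case 1: $\sigma_{j-1}\ge1/2$.} Choose $i<j$ with $\sigma_{i-1}<1/2\le\sigma_i$. Factor $a_i=a_i'a_i''$ so that the word $(a_1,\dots,a_{i-1},a_i')$ has length $1/2$. Cutting the slot $0$ as $1\cdot z_k$, we obtain
\[
|\Theta_k(z_k,a_1,\dots,x_k,\dots,a_m)|\le[z_k,a_1,\dots,a_i']\;[a_i'',\dots,x_k,\dots,a_m,1].
\]
The second factors are square summable by Lemma~\ref{lm:half}. By Lemma~\ref{lm:peel}, there is $\Phi\ge0$ with $\|\Phi\|_1\lesssim1$, independent of the forms, such that
\begin{equation}\label{eq:left}
[z_k,a_1,\dots,a_i']^2\le\varphi\big(z_k\sE_{l_0(k)}(\Phi)z_k^*\big).
\end{equation}

\emph{Case 2: $\sigma_j\le1/2$.} This is the mirror image of Case 1. We cut a slot $i>j$, and we cut the slot $0$ as $z_k\cdot1$. The word containing $x_k$ is square summable. By \eqref{eq:twosided} and Lemma~\ref{lm:peel}, the other word satisfies
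\begin{equation}\label{eq:right}
[a_i'',\dots,a_m,z_k]^2\le\varphi\big(z_k^*\sE_{l_m(k)}(\Phi)z_k\big).
\end{equation}

\emph{Case 3: $\sigma_{j-1}<1/2<\sigma_j$.} Apply Lemma~\ref{lm:factor} with $1/a=1/2-\sigma_{j-1}$ and $1/b=\sigma_j-1/2$. For a piece $\alpha v_k$ we use the words
\[
(z_k,a_1,\dots,a_{j-1},\alpha),\qquad(v_k,a_{j+1},\dots,a_m,1).
\]
The first satisfies a bound of the form \eqref{eq:left}. The second is square summable by Lemma~\ref{lm:half}, because $v_k$ is its first letter and $\|v\|_{b,c}\lesssim1$. For a piece $v_k\beta$ we use the words
\[
(1,a_1,\dots,a_{j-1},v_k),\qquad(\beta,a_{j+1},\dots,a_m,z_k).
\]
The first is square summable because $\|v\|_{a,r}\lesssim1$, and the second satisfies a bound of the form \eqref{eq:right}.

In each case, let $\Phi$ now denote the sum of the at most four majorants that occur, and let $q_l$ be given by (M2). The assumption on $z_k$ makes the right sides of \eqref{eq:left} and \eqref{eq:right} at most $\lambda\|z_k\|_2^2$. The Cauchy--Schwarz inequality in $k$ finishes the proof.
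\end{proof}

\section{Endpoint theorem for multilinear CZOs}\label{Sect:4}

\begin{Theorem}\label{Thm:endpoint}
Let $T$ be an $m$-linear Calder\'on--Zygmund operator with log-Dini kernel. Let $1<p_1,\dots,p_m<\infty$ and $\sum_{t=1}^m1/p_t=1$. Then, for all $d$ and all bounded compactly supported $f_t:\Rn\to M_d$,
\[
\sup_{\lambda>0}\,\lambda\int_{\Rn}\sn_\lambda\big(T(f_1,\dots,f_m)(x)\big)\,dx\lesssim\prod_{t=1}^m\|f_t\|_{p_t}.
\]
\end{Theorem}

We first reduce $T$ to admissible forms. Fix a lattice $\cD^u$ and consider
\begin{equation}\label{eq:block}
\Theta_k(a_0,\dots,a_m)=\sum_{3Q\in\cD_k^u}\int_{(3Q)^{m+1}}\theta_Q(\vec y)\tr\big(a_0(y_0)\cdots a_m(y_m)\big)\,d\vec y,
\end{equation}
where $|\theta_Q|\le|3Q|^{-m}$. This form is admissible for the filtration of $\cD^u$, with all its levels equal to $k$. Indeed, after two cuts the trace is $\tr(W_1W_2)$, where $W_1$ and $W_2$ are the products of the letters of the two words. We use $|\tr(W_1W_2)|\le\|W_1\|_{S_2}\|W_2\|_{S_2}$ and the Cauchy--Schwarz inequality. It remains to note that, for any word,
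\[
\sum_{R\in\cD_k^u}|R|^{1-s}\int_{R^s}\|c_1(y_1)\cdots c_s(y_s)\|_{S_2}^2\,d\vec y=[c_1,\dots,c_s]^2.
\]

A \emph{model} is a sum
\[
\sum_k\Theta_k(f_0,\dots,V_kf_i,\dots,V_k'f_j,\dots,f_m),
\]
where $i\ne j$, the forms $\Theta_k$ are as in \eqref{eq:block}, and each of $(V_k)$ and $(V_k')$ is one of the sequences
\[
(D_{k+s})_k\ \ (s\ge0),\qquad(U_k^e)_k,\qquad((D_kb_t)E_k)_k\ \ (0\le t\le m).
\]
We require that the third kind does not act on $f_0$. If $U_k^e$ acts on $f_0$, we also require that $\theta_Q$ vanishes unless $y_0\in Q$.

\begin{Lemma}\label{lm:models}
There are models $\Lambda_\kappa$ and numbers $c_\kappa$ with $\sum|c_\kappa|\lesssim1$ such that $\Lambda(\vec f)=\sum_\kappa c_\kappa\Lambda_\kappa(\vec f)$ whenever $f_0\in L^2$ and $f_1,\dots,f_m$ are bounded and compactly supported.
\end{Lemma}

\begin{proof}
By the continuity of $\Lambda$ and telescoping,
\[
\Lambda(\vec f)=\sum_k\sum_{i=0}^m\Lambda(G_0,\dots,G_m),
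\]
where $G_t=E_{k+1}f_t$ for $t<i$, $G_i=D_kf_i$, and $G_t=E_kf_t$ for $t>i$. Fix $i$ and $k$. Let $\phi_y$ be the $L^1$-normalized indicator of the cube of $\cD_{k+1}$ containing $y$, and put
\[
\theta(\vec y)=\Lambda(\phi_{y_0},\dots,D_k\phi_{y_i},\dots,\phi_{y_m}).
\]
The summand equals $\int\theta(\vec y)\tr(G_0(y_0)\cdots G_m(y_m))\,d\vec y$.

Let $Q_r(y)$ be the cube of $\cD_{k-r}$ containing $y$. Let $\theta_r$ be the restriction of $\theta$ to the points for which $r$ is the least nonnegative integer such that all the $y_t$ belong to $3Q_r(y_i)$. Then
\[
|\theta_r|\lesssim\omega_r\,2^{(k-r)mn},\qquad\omega_r:=\omega(2^{-r})+2^{-r}.
\]
For small $r$ this follows from the boundedness of $\Lambda$. For large $r$ it follows from the smoothness of $K$, since $D_k\phi_{y_i}$ has mean zero and the diameter of $\{y_0,\dots,y_m\}$ is at least $2^{r-1-k}$. If $\beta_r(y_i)$ is the integral of $\theta_r$ in the other $m$ variables, then $|\beta_r|\lesssim\omega_r$ and $\sum_r\beta_r=D_kb_i$.

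Fix $r$, and let $y_i\in Q\in\cD_{k-r}$. In the integral against $\theta_r$ we replace $G_t(y_t)$ by $\ave{f_t}_Q$ for each $t\ne i$, one slot at a time. The error made in the slot $j$ contains the factor $G_j(y_j)-\ave{f_j}_Q$. For $y_j\in Q+2^{r-k}e$, this factor equals
\[
\sum_sD_sf_j(y_j)+\ave{U_{k-r}^ef_j}_Q,
\]
where $s$ runs from $k-r$ to $k$ or to $k-1$. Each factor in a slot $t\ne i,j$ is an average of $f_t$ over a subcube of $3Q$. We move these averages, and the average of $U^e_{k-r}f_j$, into the kernel, integrating out the variables that no longer appear. This preserves the bound $C\omega_r|Q|^{-m}$. After splitting the cubes $3Q$ into the $3^n$ lattices and summing in $k$, the errors are $O(1+r)$ models with coefficients $O(\omega_r)$.

What is left is
\[
\int\beta_r\tr(E_{k-r}f_0\cdots D_kf_i\cdots E_{k-r}f_m),
\]
with all the functions evaluated at the same point $y_i$. For $s=r,\dots,1$ we replace $E_{k-s}$ by $E_{k-s+1}$, again one slot at a time. Each error has $D_kf_i$ in the slot $i$ and $D_{k-s}f_j$ in some other slot $j$. If $y_i\in Q\in\cD_{k-s}$, each factor in a slot $t\ne i$ is the average of $f_t$, or of $D_{k-s}f_j$, over $Q$ or over the child of $Q$ containing $y_i$. Hence these errors give $O(r)$ further models with coefficients $O(\omega_r)$.

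Finally, summing the remainders over $r$ gives
\[
\int(D_kb_i)\tr(E_kf_0\cdots D_kf_i\cdots E_kf_m).
\]
Since $m\ge2$, there is $j\notin\{0,i\}$. Attaching the scalar factor $D_kb_i$ to $E_kf_j$ and summing in $k$, we obtain boundedly many models.

The coefficients are summable by \eqref{eq:logDini}. The series in $\kappa$ and $k$ converges absolutely by Lemma~\ref{lm:squares} and Theorem~\ref{Thm:forms}(a), used with $p_0=2$ and $p_1=\dots=p_m=2m$. This justifies the rearrangement.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:endpoint}]
Assume that $\|f_t\|_{p_t}=1$ for all $t$, and fix $\lambda>0$. For each lattice $\cD^u$ and each $1\le j\le m$, apply Theorem~\ref{Thm:forms}(b) with $a_t=f_t$ to each of the sequences $(D_kf_j)$, $(U_k^ef_j)$ and $((D_kb_t)E_kf_j)$. After normalization this is allowed by Lemma~\ref{lm:squares}. Only boundedly many families of projections occur. Let $q$ be the infimum of all of these projections, so that $\varphi(1-q)\lesssim1/\lambda$.

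Let $h\in L^2\cap L^\infty$ and $f_0=qhq$. If no operator acts on $f_0$ in the model $\Lambda_\kappa$, then Theorem~\ref{Thm:forms}(a) with $p_0=\infty$ gives $|\Lambda_\kappa(\vec f)|\lesssim\|h\|_\infty$.

Otherwise the slot $0$ contains $V_kf_0$. Some slot $j\ge1$ contains one of the sequences listed above, up to a shift of the index, which is harmless because the levels in Theorem~\ref{Thm:forms} are arbitrary. Let $(q_l)$ be the projections for this sequence and for the lattice $\cD^u$ of the model. If $V_k=D_{k+s}$, put $z_k=V_kf_0$. If $V_k=U_k^e$, let $z_k$ be the restriction of $V_kf_0$ to the cubes $Q$ with $3Q\in\cD_k^u$. In both cases, replacing $V_kf_0$ by $z_k$ does not change the model.

On each cube $3Q\in\cD_k^u$ the projection $q_k$ is constant, and $f_0=q_kf_0q_k$. On the same cube, the values of $z_k$ are linear combinations of averages of $f_0$ over subcubes of $3Q$. Hence $z_k=q_kz_kq_k$. Moreover $\sum\|z_k\|_2^2\lesssim\|h\|_2^2$ by Lemma~\ref{lm:squares}. Therefore $|\Lambda_\kappa(\vec f)|\lesssim\lambda^{1/2}\|h\|_2$.

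Summing in $\kappa$, we see that $X=T(f_1,\dots,f_m)$ satisfies \eqref{eq:criterion}. Lemma~\ref{lm:weak} completes the proof.
\end{proof}

Lemma~\ref{lm:models} and Theorem~\ref{Thm:forms}(a) also give the strong bounds of \cite{DPLMV} for $p>1$, for log-Dini kernels. We do not know whether the Dini condition of \cite{DHL} suffices in Theorem~\ref{Thm:endpoint}. Even the scalar $T1$ theorem has only recently been proved under that condition \cite{Li}.

\section{Domination theorem for singular values}\label{Sect:5}

In this section $T$ and $p_1,\dots,p_m$ are as in Theorem~\ref{Thm:endpoint}. The functions $f_t$ are bounded and compactly supported, and $F_t(y)=\|f_t(y)\|_{S_{p_t}}$.

\begin{Theorem}\label{Thm:domination}
Let $0<\gamma<1$. For every $\lambda>0$ there is a sparse family $\mathcal S$, depending on $\vec f$ and $\lambda$, such that
\[
\lambda\,\sn_\lambda\big(T(f_1,\dots,f_m)(x)\big)\lesssim\mathcal A_{\gamma,\mathcal S}(F_1,\dots,F_m)(x)
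\]
for almost every $x\in\Rn$.
\end{Theorem}

Replacing $f_1$ by $f_1/\lambda$, we may assume that $\lambda=1$. The counting function is not subadditive, so we work with
\[
\rho(a)=\inf_{b\in M_d}\big\{(\rank b)^\gamma+\|a-b\|_{S_{1/\gamma}}\big\}.
\]
Clearly $\rho(a\pm a')\le\rho(a)+\rho(a')$. If $\mu_j$ are the singular values of $a$, then
\begin{equation}\label{eq:rho}
\sn_1(a)\le\rho(a)^{1/\gamma}\lesssim\sum_j\min(1,\mu_j^{1/\gamma})\le\|a\|_{S_1}.
\end{equation}
For the first inequality, note that $a-b$ has at least $\sn_1(a)-\rank b$ singular values larger than $1$. For the second, let $b$ be the part of $a$ with singular values larger than $1$. The sum in \eqref{eq:rho} equals $\gamma^{-1}\int_0^1\lambda^{1/\gamma-1}\sn_\lambda(a)\,d\lambda$. Since $\gamma<1$, Theorem~\ref{Thm:endpoint} gives
\begin{equation}\label{eq:rhoint}
\int_{\Rn}\rho(T(g_1,\dots,g_m))^{1/\gamma}\lesssim\prod_{t=1}^m\|g_t\|_{p_t}.
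\end{equation}

For a cube $Q$ write $T_Q=T(f_1\one_{3Q},\dots,f_m\one_{3Q})$ and $\pi_Q=\prod_t\ave{F_t}_{3Q}$.

\begin{Lemma}\label{lm:local}
For every $\varepsilon>0$ there is $C_\varepsilon$ such that, for all cubes $Q$,
\[
|\{x\in Q:\rho(T_Q(x))>C_\varepsilon\pi_Q^\gamma\}|\le\varepsilon|Q|.
\]
\end{Lemma}

\begin{proof}
We may assume that the $f_t$ are supported in $3Q$. Let $L$ be large. The Calder\'on--Zygmund cubes of $F_t$ in $3Q$ at the height $L\ave{F_t}_{3Q}$ give a decomposition $f_t=g_t+\sum_Ph_P$. Here $h_P$ is supported in $P$ and has mean zero, and
\[
\|g_t(y)\|_{S_{p_t}}\lesssim L\ave{F_t}_{3Q},\qquad\int\|h_P\|_{S_{p_t}}\lesssim L\ave{F_t}_{3Q}|P|,\qquad\sum_P|P|\le\frac{|3Q|}L.
\]
Let $Z$ be the union, over all $t$, of the sets $\{MF_t>L\ave{F_t}_{3Q}\}$ and of the cubes $C_0P$, where $C_0$ is large in terms of $n$ and $\tau$. We fix $L$ so that $|Z|\le\varepsilon|Q|/2$.

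We have $T_Q=T(\vec g)+\sum_j\sum_PT(g_1,\dots,g_{j-1},h_P,f_{j+1},\dots,f_m)$, where $P$ runs over the cubes of $F_j$. Let $x\notin Z$, and let $c_P$ be the center of $P$. We use the cancellation of $h_P$ and H\"older's inequality for Schatten norms, and we integrate the other $m-1$ variables over dyadic annuli centered at $x$. This gives
\[
\|T(g_1,\dots,h_P,\dots,f_m)(x)\|_{S_1}\lesssim L^m\pi_Q\,\frac{|P|}{|x-c_P|^n}\,\omega\Big(\frac{\ell(P)}{|x-c_P|}\Big).
\]
The integral of the right side over the complement of $C_0P$ is $\lesssim L^m\pi_Q|P|$. Using \eqref{eq:rho} for these terms and \eqref{eq:rhoint} for $T(\vec g)$, we get $\int_{Q\setminus Z}\rho(T_Q)^{1/\gamma}\lesssim L^m\pi_Q|Q|$. Chebyshev's inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:domination}]
Fix a cube $Q$. Let $\Omega$ be the set of points of $Q$ at which $\rho(T_Q)>C\pi_Q^\gamma$, or $M(F_t\one_{3Q})>C\ave{F_t}_{3Q}$ for some $t$. By Lemma~\ref{lm:local}, $|\Omega|\le2^{-n-2}|Q|$ if $C$ is large. Let $\mathcal P$ be the family of maximal dyadic subcubes $P$ of $Q$ with $|P\cap\Omega|>2^{-n-1}|P|$. They cover almost all of $\Omega$, and they satisfy $|P\cap\Omega|\le|P|/2$ and $\sum|P|\le|Q|/2$.

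Let $P\in\mathcal P$. By Lemma~\ref{lm:local} with $\varepsilon=1/4$, we can choose $x'\in P\setminus\Omega$ with $\rho(T_P(x'))\lesssim\pi_P^\gamma$. Since $x'\notin\Omega$, we have $\pi_P\lesssim\pi_Q$, and hence $\rho((T_Q-T_P)(x'))\lesssim\pi_Q^\gamma$. On $P$, the function $T_Q-T_P$ is given by integrating the kernel over $(3Q)^m\setminus(3P)^m$. The smoothness of $K$ gives, for $x\in P$,
\[
\|(T_Q-T_P)(x)-(T_Q-T_P)(x')\|_{S_1}\lesssim\prod_tM(F_t\one_{3Q})(x')\lesssim\pi_Q.
\]
By \eqref{eq:rho} and the subadditivity of $\rho$, we conclude that almost everywhere on $Q$
\[
\rho(T_Q)\le C'\pi_Q^\gamma+\sum_{P\in\mathcal P}\rho(T_P)\one_P.
\]

We iterate this inequality. The $k$-th remainder is supported on a set of measure at most $2^{-k}|Q|$. Thus $\rho(T_Q)\lesssim\sum_R\pi_R^\gamma\one_R$ almost everywhere on $Q$, where the cubes $R\subset Q$ have disjoint subsets of measure at least $|R|/2$.

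Finally, let $Q_0$ be a cube containing the supports of all the $f_t$. Partition $\Rn$ into $Q_0$ and, for each $k\ge0$, the $3^n-1$ translates of $3^kQ_0$ which fill $3^{k+1}Q_0\setminus3^kQ_0$. Each cube $Q$ of this partition satisfies $Q_0\subset3Q$, so that $T_Q=T(\vec f)$. Let $\mathcal S$ consist of all the resulting cubes $3R$, and use \eqref{eq:rho}.
\end{proof}

\section{Applications}\label{Sect:6}

\subsection{Estimates with multiple weights}
Let $1<r_1,\dots,r_m<\infty$ and $1/r=\sum1/r_t$. For weights $w_t$ put $\nu=\prod w_t^{r/r_t}$. Recall that $\vec w\in A_{\vec R}$ means that $\sup_Q\ave\nu_Q\prod_t\ave{w_t^{1-r_t'}}_Q^{r/r_t'}<\infty$.

\begin{Corollary}
Let $T$ and $p_1,\dots,p_m$ be as in Theorem~\ref{Thm:endpoint}, and let $\vec w\in A_{\vec R}$. Then, with $C$ independent of $d$,
\[
\sup_{\lambda>0}\lambda\,\big\|\sn_\lambda(T(f_1,\dots,f_m))\big\|_{L^r(\nu)}\le C\prod_{t=1}^m\|f_t\|_{L^{r_t}(w_t;S_{p_t})}.
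\]
\end{Corollary}

\begin{proof}
Let $\mathcal M\vec F(x)=\sup_{Q\ni x}\prod_t\ave{F_t}_Q$. By \cite{LOPTT}, $\nu\in A_\infty$ and $\mathcal M$ maps $\prod L^{r_t}(w_t)$ into $L^r(\nu)$. Take $\gamma<\min(1,r)$ in Theorem~\ref{Thm:domination}. Since $\nu(Q)\le C\nu(G_Q)$, for $g\ge0$ we have
\[
\int\mathcal A_{\gamma,\mathcal S}(\vec F)^\gamma g\,\nu\le C\int(\mathcal M\vec F)^\gamma\,(M_\nu g)\,\nu,
\]
where $M_\nu$ is the maximal operator of the doubling measure $\nu$. The result follows by duality in $L^{r/\gamma}(\nu)$.
\end{proof}

The choice $r_t=p_t$ gives the weighted form of \eqref{eq:main}. When $m=2$, an explicit mixed $A_{\vec R}$--$A_\infty$ bound for $C$ follows from \cite[Theorem 4.1]{DHL}, used with $p_0=1$.

\subsection{Multilinear Schur multipliers}
Let $A\in M_d$ be Hermitian, with spectral projections $e_\zeta$. For $\phi:\R^{m+1}\to\mathbb C$ put
\[
T_\phi^A(a_1,\dots,a_m)=\sum_{\zeta_0,\dots,\zeta_m}\phi(\zeta_0,\dots,\zeta_m)\,e_{\zeta_0}a_1e_{\zeta_1}\cdots a_me_{\zeta_m}.
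\]
Let $\|a\|_{S_{1,\infty}}=\sup_\lambda\lambda\,\sn_\lambda(a)$, and let $\Delta$ be the line spanned by $\vec1=(1,\dots,1)$. The product Sobolev space $H^s_\otimes$ is defined by the norm
$\big(\int|\widehat u(\eta)|^2\prod_t(1+\eta_t^2)^s\,d\eta\big)^{1/2}$. It is stable under multiplication by $C_c^\infty$ functions. The next result is a multilinear endpoint counterpart of the H\"ormander--Mikhlin theorem for Schur multipliers of \cite{CGPT}.

\begin{Theorem}\label{Thm:Schur}
There is $\psi\in C_c^\infty(\R^{m+1}\setminus\Delta)$, depending only on $m$, with the following property. Let $s>1/2$, and let $\phi$ be continuous off $\Delta$ and satisfy
\begin{equation}\label{eq:Hormander}
\sup|\phi|+\sup_{a\in\R,\ h>0}\big\|\psi\,\phi(a\vec1+h\,\cdot\,)\big\|_{H^s_\otimes}\le1.
\end{equation}
If $1<p_t<\infty$ and $\sum_{t=1}^m1/p_t=1$, then for all $d$ and $A$
\[
\|T_\phi^A(a_1,\dots,a_m)\|_{S_{1,\infty}}\lesssim\prod_{t=1}^m\|a_t\|_{S_{p_t}}.
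\]
\end{Theorem}

\begin{proof}
We may assume that $s\le1$ and $\|a_t\|_{S_{p_t}}=1$. The terms with $\zeta_0=\dots=\zeta_m$ contribute a matrix of trace norm at most $1$, by H\"older's inequality and the contractivity of $a\mapsto\sum e_\zeta ae_\zeta$.

Take a smooth Whitney partition of unity of $\R^{m+1}\setminus\Delta$, whose supports have diameter equal to a sufficiently small multiple of their distance to $\Delta$. Let $\delta=\max\zeta_t-\min\zeta_t$ at a point of one support, and put $\zeta_{-1}=\zeta_m$. Going around the circle from the minimum to the maximum and back, we find two distinct slots $i,j\in\{0,\dots,m\}$ such that $|\zeta_i-\zeta_{i-1}|$ and $|\zeta_j-\zeta_{j-1}|$ are at least $\delta/(2m)$ on the whole support. The support is contained in $R^{m+1}$ for an interval $R$ of one of the three lattices with $|R|\approx\delta$. Each $R$ is used boundedly many times.

It is therefore enough to fix a lattice and the slots $i,j$, and to treat a symbol $\sum_R\phi_R$, where $\phi_R=\phi\chi_R$ is supported in $R^{m+1}$. For an integer $c$ depending only on $m$, we have
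\begin{equation}\label{eq:separated}
|\zeta_i-\zeta_{i-1}|>2^{-c}|R|,\qquad|\zeta_j-\zeta_{j-1}|>2^{-c}|R|\qquad\text{on }\operatorname{supp}\phi_R.
\end{equation}
When $R$ is rescaled to $[0,1]$, the functions $\chi_R$ have uniformly bounded derivatives and are supported in a fixed compact subset of $\R^{m+1}\setminus\Delta$. We choose $\psi$ equal to $1$ on this set. The rescaled functions $\phi_R$ are then bounded in $H^s_\otimes$.

On $R$, let $P_r$ be the operator of averaging over the dyadic subintervals of length $2^{-c-r}|R|$. Put $\partial_0=P_0$ and $\partial_r=P_r-P_{r-1}$ for $r\ge1$. By continuity, $\phi_R$ is the pointwise sum of the functions
\[
\phi_{R,\vec r}=(\partial_{r_0}\otimes\dots\otimes\partial_{r_m})\phi_R,\qquad\vec r\in\mathbb N_0^{m+1}.
\]
The function $\phi_{R,\vec r}$ takes a constant value $\phi_{R,\vec r}(\vec J)$ on each product of dyadic intervals $J_t\subset R$ with $|J_t|=2^{-c-r_t}|R|$. For $R=[0,1]$, the operator $\partial_r$ maps $H^s(\R)$ into $L^2(R)$ with norm $\lesssim2^{-rs}$, by interpolation between $s=0$ and $s=1$. Taking tensor products, and writing $|\vec r|=\sum r_t$, we obtain
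\begin{equation}\label{eq:HS}
\Big(\sum_{\vec J}|\phi_{R,\vec r}(\vec J)|^2\Big)^{1/2}\lesssim2^{-(s-1/2)|\vec r|}.
\end{equation}

For fixed $\vec r$ consider the forms
\[
\Theta_k(a_0,\dots,a_m)=\sum_{|R|=3\cdot2^k}\ \sum_{\vec J}\phi_{R,\vec r}(\vec J)\tr(a_0e_{J_0}a_1e_{J_1}\cdots a_me_{J_m}).
\]
After division by a multiple of $2^{-(s-1/2)|\vec r|}$, they are admissible for the filtration (II), with levels $l_t=k-c-r_t$. Indeed, after two cuts the trace is $\tr(W_1W_2)$, and each $J_t$ occurs in exactly one of $W_1$ and $W_2$. For fixed $R$, the Cauchy--Schwarz inequality bounds the sum over $\vec J$ by the left side of \eqref{eq:HS} times
\[
\Big(\sum\|W_1\|_{S_2}^2\Big)^{1/2}\Big(\sum\|W_2\|_{S_2}^2\Big)^{1/2},
\]
each sum being over the intervals that occur in the word. Each word contains at least one interval, so different intervals $R$ contribute different terms. A second application of the Cauchy--Schwarz inequality gives \eqref{eq:admissible}, because
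\[
\sum_{I_1,\dots,I_{t-1}}\|c_1e_{I_1}c_2\cdots e_{I_{t-1}}c_t\|_{S_2}^2=[c_1,\dots,c_t]^2
\]
when the intervals run over the partitions at the levels of the gaps.

By \eqref{eq:separated}, $\phi_{R,\vec r}(\vec J)=0$ if $J_{i-1}$ and $J_i$ lie in the same interval of level $k-c$, and similarly for $j$. Hence $\Theta_k$ does not change if we apply $V_k=\sE_k-\sE_{k-c}$ in the slots $i$ and $j$. By (M3), $\|(V_ka)_k\|_{p,*}\lesssim\|a\|_p$ for $1<p<\infty$.

If $0\notin\{i,j\}$, Theorem~\ref{Thm:forms}(a) with $p_0=\infty$ and summation in $\vec r$ bound the trace norm of the multiplier. Suppose instead that $i=0$. Given $\lambda$, let $q_l$ be the projections of Theorem~\ref{Thm:forms}(b) for the sequence $(V_ka_j)$. They do not depend on $\vec r$. Put $q=\bigwedge q_l$ and $z_k=V_k(qhq)$. For $l\le k-c$ the projection $q_l$ belongs to $\cN_{k-c}$, so $z_k=z_kq_l=q_lz_k$. Thus
\[
\sum_k|\Theta_k(qhq,a_1,\dots,a_m)|\lesssim2^{-(s-1/2)|\vec r|}\lambda^{1/2}\|h\|_2.
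\]
We sum in $\vec r$ and apply Lemma~\ref{lm:weak}.
\end{proof}

\subsection{Divided differences and Taylor remainders}

\begin{Theorem}\label{Thm:divided}
Let $m\ge2$, $1<p_t<\infty$ and $\sum_{t=1}^m1/p_t=1$. If $f\in C^m(\R)$, then for all $d$, all Hermitian $A\in M_d$ and all $a_t\in M_d$,
\[
\|T^A_{f^{[m]}}(a_1,\dots,a_m)\|_{S_{1,\infty}}\lesssim\|f^{(m)}\|_\infty\prod_{t=1}^m\|a_t\|_{S_{p_t}}.
\]
Consequently, for Hermitian $A,V\in M_d$,
\[
\Big\|f(A+V)-\sum_{k=0}^{m-1}\frac1{k!}\frac{d^k}{dt^k}f(A+tV)\Big|_{t=0}\Big\|_{S_{1,\infty}}\le C_m\|f^{(m)}\|_\infty\|V\|_{S_m}^m.
\]
\end{Theorem}

\begin{proof}
Let $\|f^{(m)}\|_\infty=1$, so that $|f^{[m]}|\le1$. We check \eqref{eq:Hormander}, up to a constant, with $s=(m+1)/(2m)$. We have $f^{[m]}(a\vec1+h\vec\zeta)=g^{[m]}(\vec\zeta)$, where $g(u)=h^{-m}f(a+hu)$. Subtracting a polynomial of degree $m-1$ from $g$ and multiplying by a fixed cutoff does not change $\psi g^{[m]}$. We may thus assume that $g\in C^m_c(\R)$ and $\|g\|_{H^m}\lesssim1$.

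By a partition of unity, we may also assume that two fixed variables $\zeta_i$ and $\zeta_j$ stay apart on the support of $\psi$. Then $(\zeta_i-\zeta_j)g^{[m]}$ is the difference of two copies of $g^{[m-1]}$, each evaluated at $m$ of the variables. It therefore suffices to show that $\|g^{[m-1]}\|_{H^s_\otimes(\R^m)}\lesssim1$.

Write $g(u)=\int\widehat g(\xi)e^{\sqrt{-1}\xi u}\,d\xi$. The Hermite--Genocchi formula states that $g^{[m-1]}(\mu)=\int g^{(m-1)}(\theta\cdot\mu)\,d\theta$, where $\theta$ runs over the standard simplex of $\R^m$. This idea of combining it with the Fourier transform is Peller's \cite{Pel}. Substitute $\eta=\xi\theta$, so that $d\eta=|\xi|^{m-1}d\theta\,d\xi$. We find that the Fourier transform of $g^{[m-1]}$ is supported in $\R_+^m\cup\R_-^m$, where its modulus is $|\widehat g(\eta_1+\dots+\eta_m)|$. Therefore
\[
\|g^{[m-1]}\|_{H^s_\otimes}^2\lesssim\int_\R|\widehat g(\xi)|^2(1+|\xi|)^{m-1+2sm}\,d\xi\lesssim\|g\|_{H^m}^2,
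\]
since $m-1+2sm=2m$. Theorem~\ref{Thm:Schur} now gives the first assertion.

By the perturbation formula \cite[Chapter 5]{ST}, the Taylor remainder is the multiplier with symbol $f^{[m]}$ evaluated at $(V,\dots,V)$, with the spectral projections of $A+V$ in the first position and those of $A$ in the others. Let $\epsilon_{ij}$ be the $2\times2$ matrix units. Apply the first assertion to $(A+V)\oplus A$, with $p_t=m$, $a_1=V\otimes\epsilon_{12}$ and $a_t=V\otimes\epsilon_{22}$ for $t\ge2$.
\end{proof}

\section{Appendix}

We show here that Theorem~\ref{Thm:endpoint} marks the end of the theory. The example is the classical triangular truncation. The Lorentz spaces $L^{p,q}$ are defined through the distribution function $\lambda\mapsto\int\sn_\lambda(f)$.

\begin{Proposition}\label{Prop:example}
There is an $m$-linear Coifman--Meyer multiplier $T$ with the following property. Let $1\le p_t<\infty$ and $1/p=\sum1/p_t$. If $p=1$ and $q<\infty$, or if $p<1$ and $q\le\infty$, then the norm of $T$ from $L^{p_1}\times\dots\times L^{p_m}$ to $L^{p,q}$ is unbounded as $d\to\infty$.
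\end{Proposition}

\begin{proof}
Let $\chi$ be smooth, equal to $1$ on $[0,4]$ and to $0$ on $[9,\infty]$. Let $T$ have the symbol $\chi\big(|\xi_1|^2/\sum_{t\ge2}|\xi_t|^2\big)$, which is smooth away from the origin and homogeneous of degree zero. Let $\phi\ne0$ be a Schwartz function with spectrum in the unit ball. Put $u_j(x)=\exp(\sqrt{-1}\,m10^{j+1}x_1)$, and let $\epsilon_{ij}$ be the matrix units of $M_d$. Define
\[
f_1=\phi\sum_{i=1}^du_i\epsilon_{i1},\qquad f_m=\phi\sum_{j=1}^du_j\epsilon_{1j},\qquad f_t=\phi\,\epsilon_{11}\quad(1<t<m).
\]
All these functions take values of rank at most one, and $\prod\|f_t\|_{p_t}\approx d$. The symbol equals $1$ on the frequencies with $i\le j$ and $0$ on the others. Hence $T(\vec f)=\phi^mUNU$, where $U=\operatorname{diag}(u_j)$ and $N$ is the upper triangular matrix of ones.

The singular values of $N$ are $\big(2\sin\frac{(2j-1)\pi}{4d+2}\big)^{-1}\approx d/j$, for $1\le j\le d$. It follows that $\int\sn_\lambda(T\vec f)\gtrsim d/\lambda$ for $c\le\lambda\le cd$, where $c>0$ depends only on $\phi$ and $m$. Therefore $\|T\vec f\|_{1,q}\gtrsim d(\log d)^{1/q}$ and $\|T\vec f\|_{p,\infty}\gtrsim d^{1/p}$.
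\end{proof}

\end{document}
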